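\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ass}[prop]{Assumption}
\newtheorem{ddd}[prop]{Definition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Ca}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\ra}{\partial}
\newcommand{\ten}{\otimes}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}

\title{Product formula for higher signatures of two manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a product formula for $K$-theoretic signature classes twisted by flat $C^*$-vector bundles in which both factors may have a boundary. For two odd-dimensional factors there is one exceptional case, which we determine. We also show that the Atiyah-Patodi-Singer signature class equals the topological class of Leichtnam, L\"uck and Kreck, as conjectured by Leichtnam and Piazza. Hence the product formula holds for the topologically defined higher signatures as well.
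\end{abstract}

\maketitle

\section{Introduction}

The topological signature is multiplicative on products of compact oriented manifolds even if both factors have a boundary, because intersection forms are multiplicative. In this paper we prove the corresponding formula for higher signatures and for all signature classes twisted by flat $C^*$-vector bundles. The elementary argument is not available here, since twisted cohomology need not be projective, or even Hausdorff.

Let $M$ be a compact oriented manifold of dimension $n=2m$ or $n=2m+1$ with a flat hermitian $\A$-vector bundle $\F_M$. Its signature class is defined under the following condition, which goes back to Lott \cite{lo}.

\begin{ass}\label{ass}
The closure of $d:\Omega^{m-1}(\ra M,\F_M)\to\Omega^m_{(2)}(\ra M,\F_M)$ has closed range.
\end{ass}

If $n$ is odd, then $\cH_{\ra M}:=H^m(\ra M,\F_M)$ is a finitely generated projective module with a nondegenerate hermitian form, and one has to choose a Lagrangian $L\subset\cH_{\ra M}$. If $n$ is even, we put $\cH_{\ra M}=L=0$ and usually omit $L$. The signature class $\sigma^L(M,\F_M)\in K_n(\A)$ is the index of the signature operator with the symmetric Atiyah-Patodi-Singer boundary conditions of Leichtnam and Piazza \cite{lp1}\cite{lp2}. We use the normalization of \cite[\S 5]{wa}.

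Wahl \cite{wa} proved a product formula for these classes when one factor is closed. Our main result removes this restriction. Let $N$ be a second compact oriented manifold with a flat hermitian $\B$-vector bundle $\F_N$. The corner of $M\times N$ is understood to be rounded.

\begin{theorem}\label{main}
Let Assumption \ref{ass} hold for $M$, $N$ and $M\times N$, and let $L\subset\cH_{\ra M}$, $L'\subset\cH_{\ra N}$ be Lagrangians.
\begin{enumerate}
\item If $M$ and $N$ are even-dimensional, then
$$\sigma(M,\F_M)\ten\sigma(N,\F_N)=\sigma(M\times N,\F_M\boxtimes\F_N)\in K_0(\A\ten\B)\ .$$
\item If exactly one factor is odd-dimensional, then
$$\sigma^L(M,\F_M)\ten\sigma^{L'}(N,\F_N)=\sigma^{L_\ten}(M\times N,\F_M\boxtimes\F_N)\in K_1(\A\ten\B)$$
for the product Lagrangian $L_\ten$ constructed in \S\ref{prodsig} and \S\ref{remain}.
\item If both factors are odd-dimensional and $\cH_{\ra M}=0$ or $\cH_{\ra N}=0$, then
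$$2\,\sigma^L(M,\F_M)\ten\sigma^{L'}(N,\F_N)=\sigma(M\times N,\F_M\boxtimes\F_N)\in K_0(\A\ten\B)\ .$$
\item If both factors are odd-dimensional and $\cH_{\ra M}\neq0\neq\cH_{\ra N}$, then $\sigma(M\times N,\F_M\boxtimes\F_N)=0$. Moreover the image $L_M$ of $H^m(M,\F_M)$ in $\cH_{\ra M}$ is a Lagrangian with $\sigma^{L_M}(M,\F_M)=0$, and likewise for $N$.
\end{enumerate}
\end{theorem}

In case (4) the formula of (3) therefore holds for $L=L_M$. For other Lagrangians it can fail, see \S\ref{example}. The assumption on $M\times N$ is needed to define the right hand sides and is also made in \cite{wa}.

Leichtnam, L\"uck and Kreck \cite{llk}, extending work of Weinberger \cite{we}, defined a signature in $L$-theory by capping off the boundary algebraically. We write $\sigma^L_{top}(M,\F_M)$ for its image in $K$-theory (see \S\ref{top}). Leichtnam and Piazza conjectured that it agrees with the index class \cite[\S 13 I]{lp3}. We prove this.

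\begin{theorem}\label{comp}
Under Assumption \ref{ass}, $\sigma^L(M,\F_M)=\sigma^L_{top}(M,\F_M)$ in $K_n(\A)$.
\end{theorem}

In particular Theorem \ref{main} holds for the topological classes. Such a formula was asked for in the introduction of \cite{wa}. We do not discuss the conic index class of \cite{llp}; its relation to symmetric boundary conditions is the subject of the appendix of that paper.

For closed manifolds the comparison of analytic and combinatorial signatures is classical, see \cite{hr}. For manifolds with boundary it was carried out for the numerical $L^2$-signature in \cite{ls}. Product formulas for secondary invariants of closed manifolds were proven in \cite{ze}\cite{wxy}\cite{lw}. Relative signatures of manifolds with boundary \cite{hl} require no assumption on the boundary, but lie in different groups. We are not aware of an earlier result covering Theorem \ref{main} for two non-empty boundaries, or Theorem \ref{comp}.

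The algebra in \S\ref{fred} and \S\ref{compl} adapts the signature of Higson and Roe \cite{hr} and Ranicki's boundary and surgery constructions \cite{ran}. In \S\ref{compar} we observe that a suitably perturbed signature operator on the manifold with cylindric end is the Hodge operator of a weighted de Rham complex. Such complexes are familiar from \cite{me}; here the weight depends on the degree. This yields Theorem \ref{comp}. The main difficulty in Theorem \ref{main} is that the boundary conditions of the two factors have to be reconciled at the corner. Under a condition on degrees the corner does not reach the middle dimension, and a rotation argument applies (\S\ref{prodsig}). In the remaining cases the assumption on $M\times N$ forces one factor to be algebraically very simple (\S\ref{remain}).

\subsection*{Conventions}

All $C^*$-algebras of coefficients are unital and their tensor products are spatial. Hilbert modules are countably generated and bounded operators between them are adjointable. Involutions are selfadjoint. Tensor products of operators are ungraded. Cohomology is unreduced. We write $\Gamma=(-1)^p$ in degree $p$, $m=\lfloor n/2\rfloor$, and $\bar n\in\{0,1\}$ for the parity of $n$. For a chain map $f:E\to P$ we set
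\begin{align*}
\cone(f)^p&=P^p\oplus E^{p+1}, & d(y,x)&=(dy+fx,-dx)\ ,\\
\fib(f)^p&=E^p\oplus P^{p-1}, & d(x,y)&=(dx,fx-dy)\ .
\end{align*}
References to \cite{wa} follow the arXiv version.

\section{Signature classes of Fredholm complexes}\label{fred}

Apart from complexes of smooth forms, a \emph{complex} is a bounded cochain complex of Hilbert $\A$-modules, with bounded differential, whose identity is chain homotopic to a compact operator. The last condition means that $D=d+d^*$ is invertible modulo compact operators. It is preserved by direct summands, cones, duals and tensor products. A complex is \emph{finite} if its terms are finitely generated projective.

If an operator has closed range, then so has its adjoint, and its kernel and range are complemented \cite[Theorem 3.2]{la}. Hence exact complexes are contractible and quasi-isomorphisms are homotopy equivalences. For the same reason a complex with $H^p=0$ for $p>a$ is homotopy equivalent to its \emph{truncation}, the subcomplex which ends with $\Ker d$ in degree $a$.

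A \emph{hermitian complex} of dimension $n$ is a complex $E$ with a selfadjoint operator $S$ such that $SE^p\subset E^{n-p}$ and $Sd=-d^*S$. Thus $S$ is a chain map to $E^\vee=(E^{n-*},-d^*)$. We call $E$
\begin{itemize}
\item \emph{Poincar\'e} if $S$ is a homotopy equivalence,
\item \emph{strict} if $S^2=1$,
\item \emph{split} if some involution $\beta$ of degree zero commutes with $d$ and anticommutes with $S$.
\end{itemize}
A \emph{morphism} $f:E\to P$ is a chain map with $f^*S_Pf=S_E$. An \emph{equivalence} is a morphism that is a homotopy equivalence.

We recall the product in $K$-theory from \cite[\S 2, \S 3]{wa}. Let $D_1,D_2$ be selfadjoint Fredholm operators, with grading $z_i$ if $D_i$ represents an even class. Then $[D_1]\ten[D_2]$ is represented by
\begin{equation}\label{kasp}
\begin{array}{ll}
D_1\ten1+z_1\ten D_2 & \text{if $[D_1]$ is even},\\
D_1\ten z_2+1\ten D_2 & \text{if $[D_1]$ is odd and $[D_2]$ is even},\\
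\gamma_1D_1+\gamma_2D_2 & \text{if both are odd}.
\end{array}
\end{equation}
If both are even, the grading is $z_1\ten z_2$. In the last line $\gamma_1,\gamma_2$ are anticommuting involutions of $\mathbb C^2$ and the grading is $-i\gamma_1\gamma_2$.

These formulas are stated in \cite{wa} for operators with compact resolvents, to which the Fredholm case reduces. Indeed, let $\phi(D_i)$ be compact for $\phi\in C_0(-c,c)$. On the closed span of the ranges of these operators replace $D_i$ by $\rho(D_i)$, where $\rho:(-c,c)\to\mathbb R$ is an odd homeomorphism equal to the identity near $0$. The square of the product operator is $D_1^2+D_2^2$. So none of the three operators changes near $0$ in its spectrum, and the classes depend only on this part.

Let $E$ be Poincar\'e. On $\cone(tS)$ the operator $d+d^*$ is unitarily equivalent to $-(D+tS)\oplus-(D-tS)$. Hence $D+tS$ is invertible for $t\ne0$, and it is Fredholm for $|t|\le\ve$ if $\ve$ is small. If $n$ is odd, we grade it by $\Gamma$. By Bott periodicity there is a unique class $\sigma(E)\in K_n(\A)$ with
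$$\sigma(E)\ten[t]=[(D+tS)_{|t|<\ve}]\in K_{n+1}(\A\ten C_0(-\ve,\ve))\ .$$
For finite complexes this is, up to a universal sign, Mishchenko's signature in the form given in \cite{hr}. It is additive, natural in $\A$, zero for contractible complexes and constant along norm continuous deformations of Poincar\'e complexes. In particular it depends only on the chain homotopy class of $S$.

\begin{lem}\label{inv}
The class $\sigma(E)$ is invariant under equivalences. It vanishes if $E$ is split.
\end{lem}

\begin{proof}
If an equivalence $f:E\to P$ is invertible, then
$$s\mapsto(|f|^sd|f|^{-s},\,|f|^{-s}S|f|^{-s})$$
deforms $E$ into a complex unitarily isomorphic to $P$. In general the mapping cylinder of $f$ is isomorphic to both $P\oplus K_1$ and $E\oplus K_0$ with $K_i$ contractible. The form $S_P\oplus0$ corresponds to a form homotopic to $S_E\oplus0$. This proves the first assertion.

If $E$ is split, then $D+te^{i\theta\beta}S$ is conjugate to $D+tS$ by $e^{i\theta\beta/2}$. So it is Fredholm on the half disc $0\le t\le\ve$, $0\le\theta\le\pi$, and invertible on the semicircle $t=\ve$. The path defining $\sigma(E)$ is thus homotopic, with fixed endpoints, to a path of invertible operators.
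\end{proof}

Define $\tau$ by $S=\tau$ if $n$ is even and by $S=i\tau\Gamma$ if $n$ is odd. The tensor product of hermitian complexes $E,E'$ of dimensions $n,n'$ is given by
\begin{equation}\label{tens}
d_\ten=d\ten1+\Gamma\ten d'\ ,\qquad \tau_\ten=(-i)^{\bar n\bar n'}\,\tau\Gamma^{n'}\ten\tau'\ .
\end{equation}
These are the formulas for the de Rham differential and the chirality operator of a product manifold.

\begin{lem}\label{strict}
Let $E,E'$ be strict.
\begin{enumerate}
\item If $n$ is even, $\sigma(E)$ is the class of $D$, graded by $\tau$. If $n$ is odd, it is the class of the restriction $D^+$ of $D$ to $E^+=\Ker(\tau-1)$.
\item $\sigma(E\ten E')=2^{\bar n\bar n'}\sigma(E)\ten\sigma(E')$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For even $n$ use the first line of \eqref{kasp}. For odd $n$ identify the two eigenspaces of $\tau$ by $\Gamma$. Then $E=E^+\ten\mathbb C^2$ and $D=\tau D^+$. The last line of \eqref{kasp} applies with $\gamma_1=\tau$, $\gamma_2=S$, since $-i\tau S=\Gamma$.

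(2) We follow the computation for closed manifolds in \cite{wa}. We have $D_\ten=D\ten1+\Gamma\ten D'$.

If $n$ is even, $\tau\Gamma$ commutes with $D$ and $\tau$. On its eigenspaces $D_\ten=D\ten1\pm\tau\ten D'$. For even $n'$ the sign is removed by conjugation with $1\ten\tau'$. For odd $n'$ the condition $\tau_\ten=1$ means $\tau'=\tau\Gamma=\pm1$, so $D'=\pm D'^+$ and the signs cancel.

If $n$ is odd and $n'$ is even, the space $\tau_\ten=1$ is identified with $E^+\ten E'$, and $D_\ten$ becomes $D^+\ten\tau'+1\ten D'$.

If both are odd, then on each of the two spaces $\tau'=\pm1$ the operator is $\tau D^++(\pm\Gamma)D'^+$, graded by $-i\tau(\pm\Gamma)$. In each case the assertion follows from \eqref{kasp}.
\end{proof}

\section{Completions}\label{compl}

Let $E$ be a hermitian complex of dimension $n$. Its \emph{boundary} is $\ra E=\cone(S)$, that is
$$(\ra E)^p=E^{n-p}\oplus E^{p+1},\qquad d(\xi,x)=(-d^*\xi+Sx,-dx)\ .$$
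The flip $J:(\ra E)^p\to(\ra E)^{n-1-p}$ satisfies $Jd=d^*J$. For a complex $Q$ put $Q^\#=(Q^{n-1-*},d^*)$.

We say that $E$ has a \emph{gap} if $d:(\ra E)^{m-1}\to(\ra E)^m$ has closed range. Equivalently, $H^m(\ra E)$ is Hausdorff, so the property is invariant under equivalences. Suppose that $E$ has a gap. If $n$ is odd, then by duality the next differential has closed range too. Hence $\cH=H^m(\ra E)$ is represented by harmonic elements and is finitely generated projective. A \emph{Lagrangian} is a complemented submodule $L\subset\cH$ with $JL=L^\perp$. If $n$ is even, we put $L=0$.

Let $\Lambda_L\subset\ra E$ consist of all elements of degree less than $m-1$, the cocycles of degree $m-1$, and $L$. There is an orthogonal decomposition of complexes
\begin{equation}\label{dec}
\ra E=\Lambda_L\oplus J\Lambda_L\oplus V\ ,\qquad V\text{ contractible}.
\end{equation}

\begin{ddd}
A \emph{completion} of $E$ is a morphism $f:E\to P$ to a Poincar\'e complex such that $H^p(\cone f)=0$ for $p\ge n/2$.
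\end{ddd}

For a completion define the chain map
$$\kappa:\cone(f)\to\ra E,\qquad(y,x)\mapsto(f^*S_Py,x)\ ,$$
and let $L_f$ be the image of $H^m(\kappa)$.

\begin{lem}\label{lagr}
The map $H^p(\kappa)$ is bijective for $p<m$ and injective for $p=m$. If $E$ has a gap, then $L_f$ is a Lagrangian.
\end{lem}

\begin{proof}
Put $Q=\cone(f)$. Consider the exact sequence for the cones of the composition $S=(f^*S_P)\circ f$. Since $S_P$ is a homotopy equivalence, we may replace $\cone(f^*S_P)$ by $\cone(f^*)=Q^\#$. The sequence becomes
$$\dots\to H^{p-1}(Q^\#)\to H^p(Q)\xrightarrow{\ \kappa\ }H^p(\ra E)\xrightarrow{\kappa^*J}H^p(Q^\#)\to\dots$$
Replace $Q$ by its truncation in degrees less than $n/2$. Then $Q^\#$ vanishes in degrees less than $m$, which gives the first assertion.

For odd $n$ let $\kappa_0:Q^m\to\cH$ be the harmonic part of $\kappa$. Since $H^m(Q^\#)\subset Q^m$, exactness says that $L_f=\Ima\kappa_0=\Ker(\kappa_0^*J)$. So $L_f$ is closed and complemented, and $JL_f=L_f^\perp$.
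\end{proof}

Completions are constructed as follows. Let $\Lambda$ be a complex that vanishes in degrees $\ge n/2$. We call a chain map $\lambda=(h,j):\Lambda\to\ra E$ \emph{admissible} if $\lambda^*J\lambda=0$ and the sequence
$$0\to H^*(\Lambda)\xrightarrow{\ \lambda\ }H^*(\ra E)\xrightarrow{\lambda^*J}H^*(\Lambda^\#)\to0$$
is exact. By \eqref{dec} the inclusion of $\Lambda_L$ is admissible. Define
$$E_\lambda=E\oplus\Lambda,\qquad d_\lambda=\begin{pmatrix}d&-j\\0&d\end{pmatrix},\qquad S_\lambda=\begin{pmatrix}S&h\\h^*&0\end{pmatrix}.$$
If $E$ is split by $\beta$, then $\beta_\ra(\xi,x)=(-\beta\xi,\beta x)$ commutes with $d$ and anticommutes with $J$.

\begin{lem}\label{attach}
If $\lambda$ is admissible, then $E\to E_\lambda$ is a completion, and the image of $H^m(\kappa)$ is $\lambda H^m(\Lambda)$. If moreover $E$ is split and $\lambda$ intertwines an involution of the complex $\Lambda$ with $\beta_\ra$, then $\sigma(E_\lambda)=0$.
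\end{lem}

\begin{proof}
The equations $jd=-dj$, $hd=-d^*h+Sj$ and $h^*j+j^*h=0$ say that $E_\lambda$ is a hermitian complex. Its boundary is the total complex of
$$\Lambda\xrightarrow{\ \lambda\ }\ra E\xrightarrow{\lambda^*J}\Lambda^\#\ ,$$
which is exact by admissibility. So $E_\lambda$ is Poincar\'e. The map $l\mapsto((0,l),jl)$ is a homotopy equivalence from $\Lambda$ to $\cone(E\to E_\lambda)$, and its composition with $\kappa$ is $\lambda$.

In the split case the direct sum of $\beta$ and the involution of $\Lambda$ splits $E_\lambda$. Now apply Lemma \ref{inv}.
\end{proof}

\begin{prop}\label{unique}
Let $E$ have a gap and let $L$ be a Lagrangian. There is a completion $f:E\to P$ with $L_f=L$, and $\sigma^L(E):=\sigma(P)$ does not depend on it. If $E$ is split, then $\sigma^{L_\beta}(E)=0$, where $L_\beta$ is the positive eigenspace of $\beta_\ra$ on $\cH$ for odd $n$, and $L_\beta=0$ for even $n$.
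\end{prop}

\begin{proof}
Let $\lambda$ be the inclusion of $\Lambda=\Lambda_L$. Existence and the last assertion follow from Lemma \ref{attach}.

Let $f$ be any completion with $L_f=L$. Then $\kappa$ maps the truncation of $\cone(f)$ into $\Lambda\oplus V$. By Lemma \ref{lagr} it is a quasi-isomorphism to this complex. Hence there is a homotopy equivalence $\mu=(u,j):\Lambda\to\cone(f)$ such that $\lambda':=\kappa\mu=(f^*S_Pu,j)$ is homotopic to $\lambda$.

Each $\lambda_s=(1-s)\lambda+s\lambda'$ is admissible. Indeed, for reasons of degree $\lambda_s^*J\lambda_s$ can only be non-zero on $\Lambda^m=L$, and there $\lambda_s$ takes values in cocycles with class in $L$. Thus $\sigma(E_\lambda)=\sigma(E_{\lambda'})$.

Finally, $(f,u):E_{\lambda'}\to P$ is a chain map because $ud=du+fj$. It is a morphism because $u^*S_Pu=0$ for reasons of degree. Its cone is isomorphic to that of $\mu$, so it is an equivalence.
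\end{proof}

\section{Comparison of the analytic and the topological class}\label{compar}

In this section $(M,\F)$ satisfies Assumption \ref{ass} and $L\subset\cH_{\ra M}$ is a Lagrangian. We omit $\F$ from the notation for forms and cochains. The chirality operator $\tau_M$ determines an operator $S_M$ as in \S\ref{fred}. The pairing $\langle\omega,S_M\eta\rangle$ equals $\int_M\omega^*\wedge\eta$ up to a constant which depends only on the degrees.

\subsection{Models}\label{models}

A \emph{model} of $(M,\F)$ is a finite complex $C$ with a quasi-isomorphism $w:C\to\Omega_c^*(M\setminus\ra M)$. We give it the hermitian structure $w^*S_Mw$.

For an example take a smooth triangulation $K$ of $M$, with boundary $\dot K$. A smooth partition of unity subordinate to the open stars defines the Whitney map $w_K:C^*(K)\to\Omega^*(M)$ \cite[Ch.~IV]{wh}. By the de Rham theorem its restriction to $C^*(K,\dot K)$ is a model, the \emph{Whitney model}. By projectivity any other model factors through it, up to homotopy, by a homotopy equivalence.

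For a model $C$ consider the chain maps
\begin{equation}\label{zig}
\ra C\longleftarrow\cone\bigl(w:C\to\Omega^*(M)\bigr)\longrightarrow\Omega^*(\ra M)
\end{equation}
that send $(y,x)$ to $(w^*S_My,x)$ and to $y|_{\ra M}$. The first is a quasi-isomorphism by Poincar\'e-Lefschetz duality, the second by the exact sequence of the pair. We use them to identify $H^*(\ra C)$ with $H^*(\ra M)$. For odd $n$, Stokes' theorem shows that the hermitian forms in degree $m$ agree up to a non-zero constant. So both sides have the same Lagrangians.

Let $G$ be any finite complex quasi-isomorphic to $\Omega^*(\ra M)$. By projectivity there is a quasi-isomorphism $q:G\to\Omega^*(\ra M)$, and it is continuous. By Assumption \ref{ass} and elliptic regularity $d\Omega^{m-1}(\ra M)$ is closed in $\Omega^m(\ra M)$. Therefore
\begin{equation}\label{closed}
dG^{m-1}=\Ker d\cap q^{-1}\bigl(d\Omega^{m-1}(\ra M)\bigr)\quad\text{is closed.}
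\end{equation}
If $n$ is odd, the same holds for $dG^m$. In particular every model has a gap.

\subsection{The analytic class}

We recall the following from \cite[\S 5]{wa}. There is an orthogonal decomposition
$$\Omega^*_{(2)}(\ra M)=V\oplus W^+\oplus W^-\ ,$$
preserved by $d$ and $d^*$, such that the Laplacian is invertible on $V$ and $W^-=\tau_{\ra M}W^+$. The space $W^+$ consists of the forms of degree less than $m-1$, the closed forms of degree $m-1$ and the harmonic forms representing $L$. Let $\alpha$ be $\pm1$ on $W^\pm$ and $0$ on $V$.

Let $M_{cyl}=M\cup Z$ with $Z=[0,\infty)\times\ra M$ and first coordinate $x$. Let $\chi(x)\in[0,1]$ be smooth, zero near $M$ and one for large $x$. By \cite[Prop.~2.1]{wa} the class $\sigma^L(M,\F)$ is the index of the Fredholm operator
\begin{align*}
&d+d^*-\chi c(dx)\tau_MA\quad\text{graded by $\tau_M$}&&(n\text{ even}),\\
&d+d^*-\chi c(dx)A\quad\text{on }\Ker(\tau_M-1)&&(n\text{ odd}).
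\end{align*}
Here $c(dx)=dx\wedge-\,\iota(dx)$, and $A$ is any trivializing operator that is symmetric with respect to $\alpha$ \cite[Lemmas 5.2, 5.10]{wa}. The position of the cut-off is irrelevant, since moving it is a relatively compact perturbation.

\begin{prop}\label{an}
For every model $C$ there is a completion $f:C\to\E$ such that $\E$ is strict, $L_f=L$ and $\sigma(\E)=\sigma^L(M,\F)$. In particular $\sigma^L(M,\F)=\sigma^L(C)$.
\end{prop}

\begin{proof}
\emph{The complex $\E$.} Let $\alpha$ act on $\omega_1+dx\wedge\omega_2$ componentwise. It commutes with $d_{\ra M}$ and anticommutes with $\tau_M$. Hence
$$d_\alpha=d+\chi\,dx\wedge\alpha$$
satisfies $d_\alpha^2=0$ and $S_Md_\alpha=-d_\alpha^*S_M$. Let $\nu$ be $1$ on forms containing $dx$ and $-1$ on the others. Then
$$D_\alpha:=d_\alpha+d_\alpha^*=d+d^*-\chi c(dx)\nu\alpha\ .$$
The operator $\nu\alpha$ commutes with $\tau_M$ and anticommutes with $c(dx)$. We express its restriction to $\Ker(\tau_M-1)$ by the identifications $\Phi_M,\Sigma_M$ of \cite[\S 5]{wa}. For odd $n$ it is $-\Sigma_M\alpha\Gamma\Sigma_M^{-1}$, a symmetric trivializing operator. For even $n$ it is $\Phi_M\alpha\Phi_M^{-1}$. This is the canonical symmetric trivializing operator for the involution $-i\alpha\tau_{\ra M}$, which defines the same class as $\alpha$ \cite[eq.~(5.2)]{wa}. In both cases $D_\alpha$ is Fredholm and its index is $\sigma^L(M,\F)$.

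Let $\Omega^\infty$ be the space of forms on $M_{cyl}$ all of whose covariant derivatives are in $L^2$. Since $\alpha$ commutes with the Laplacian of $\ra M$, it preserves all Sobolev spaces. So $\Omega^\infty$ is the intersection of the domains of the powers of $D_\alpha$. The operator $\Delta=D_\alpha^2$ preserves degrees and commutes with $d_\alpha$ and $S_M$.

Let $\E$ be $\Omega^*_{(2)}(M_{cyl})$ with the operator $S_M$ and the differential $b=d_\alpha(1+\Delta)^{-1/2}$. Then $b+b^*$ is the bounded transform of $D_\alpha$. So $\E$ is a strict complex, and $\sigma(\E)=\sigma^L(M,\F)$ by Lemma \ref{strict}.

\emph{The morphism $f$.} Define $T=(1+\Delta)^{(n-2p)/4}$ in degree $p$. It is an isomorphism $(\Omega^\infty,d_\alpha)\to(\Omega^\infty,b)$ and preserves the pairing $\langle\,\cdot\,,S_M\,\cdot\,\rangle$. The inclusion $(\Omega^\infty,b)\subset\E$ is a quasi-isomorphism. Indeed $e^{-\Delta}$ maps $\E$ into $\Omega^\infty$, and $1-e^{-\Delta}=bk+kb$ with the bounded operator
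$$k=b^*(1+\Delta)\frac{1-e^{-\Delta}}{\Delta}\ ,$$
which preserves $\Omega^\infty$. Put $f=Tw$. This is a morphism, and $\cone(f)$ is quasi-isomorphic to $\cone(w:C\to\Omega^\infty)$.

\emph{The cone of $f$.} Restriction from $\Omega^\infty$ to the corresponding space $\Omega^\infty(Z)$ is surjective. Its kernel consists of the forms on $M$ that vanish to infinite order at $\ra M$, and it computes $H^*(M,\ra M)$. Hence $H^*(\cone f)=H^*(\Omega^\infty(Z),d_\alpha)$.

Decompose $\Omega^\infty(Z)$ according to $V\oplus W^+\oplus W^-$. The first summand is contracted by $d_{\ra M}^*\Delta_{\ra M}^{-1}$. The other two are the fibres of the chain maps $\ra_x\pm\chi$ on $W^\pm$-valued functions. Put $\rho(x)=\int_0^x\chi$. The map $\ra_x-\chi$ is bijective, with inverse
$$u\mapsto-\int_x^\infty e^{\rho(x)-\rho(y)}u(y)\,dy\ .$$
The map $\ra_x+\chi$ has the right inverse $u\mapsto\int_0^xe^{\rho(y)-\rho(x)}u(y)\,dy$. Its kernel is $e^{-\rho}$ times the smooth forms in $W^+$. So restriction to $\ra M$ maps $H^*(\cone f)$ isomorphically onto
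$$\bigoplus_{p<m}H^p(\ra M)\oplus L\ .$$
Thus $f$ is a completion. Finally $\kappa(Ty,x)=(w^*S_My,x)$ depends only on $x$ and $y|_M$. So $\kappa$ factors through the middle term of \eqref{zig}, and $L_f=L$.
\end{proof}

\subsection{The topological class}\label{top}

By \eqref{closed} we can define $\Lambda_K\subset C^*(\dot K)$ in the same way as $\Lambda_L$. It consists of the cochains of degree less than $m-1$, the cocycles of degree $m-1$ and the harmonic cochains representing $L$. Set
$$P_K=\{x\in C^*(K)~:~x|_{\dot K}\in\Lambda_K\}\ .$$
We endow $P_K$ with the pairing $\langle x^*\cup y,[K]\rangle$, where $\cup$ is the symmetrized cup product and the constants are those used for differential forms. The boundary term in Stokes' formula vanishes on $\Lambda_K$, so $P_K$ is a hermitian complex.

In \cite[\S 2]{llk} the chain complex of $(M,\ra M)$ is glued to the algebraic null-bordism of $\ra M$ whose dual is $\Lambda_K$. Since $C^*(K)\to C^*(\dot K)$ is surjective, the dual of the resulting Poincar\'e complex is equivalent to $P_K$. Hence $P_K$ is Poincar\'e, and the image in $K$-theory of the class of \cite{llk} is
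$$\sigma^L_{top}(M,\F):=\sigma(P_K)\ .$$
Here the sign of the map from $L$-theory to $K$-theory is fixed by the normalization of $\tau_M$.

\begin{proof}[Proof of Theorem \ref{comp}]
Integration of $w_Kx\wedge w_Ky$ over simplices defines a second graded commutative product on cochains. Both products come from diagonal approximations that send a simplex to chains supported on that simplex. By the acyclic carrier theorem these are joined by a chain homotopy $H$ with the same support property.

The two pairings on $P_K$ therefore differ by a null-homotopic pairing and by the evaluation on $H[\dot K]$. The latter pairs elements of $\Lambda_K$ whose degrees add up to $n$, so it is zero. Hence $\sigma(P_K)$ may be computed with the hermitian structure $w_K^*S_Mw_K$.

With this structure the inclusion of the Whitney model $C$ into $P_K$ is a morphism with quotient $\Lambda_K$, hence a completion. Its map $\kappa$ factors through \eqref{zig} by means of $w_K$, so its Lagrangian is $L$. By Propositions \ref{unique} and \ref{an},
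$$\sigma(P_K)=\sigma^L(C)=\sigma^L(M,\F)\ .\qedhere$$
\end{proof}

\section{Product formula for twisted signature classes}\label{prodsig}

The following proposition is the algebraic core of the product formula. If $g:\Pi\to R$ is a chain map defined on a hermitian complex, we give $\fib(g)$ the hermitian structure $S\oplus0$.

\begin{prop}\label{key}
Let $\Pi$ be a strict complex of dimension $n$, and let $g_i:\Pi\to R_i$, $i=1,2$, be chain maps with $g_iSg_i^*=0$. Put $g=(g_1,g_2):\Pi\to R=R_1\oplus R_2$. If $E=\fib(g)$ has a gap, then it has a completion with signature class $\sigma(\Pi)$. For odd $n$ its Lagrangian consists of the classes of the cocycles
\begin{equation}\label{prodlag}
\bigl((0,\rho),(Sg_2^*\rho,r)\bigr)\in(\ra E)^m,\qquad r\in R_1^m,\ \rho\in R_2^m\ .
\end{equation}
\end{prop}

\begin{proof}
We first simplify $\ra E$. Put $\psi=gSg^*$ and define a complex $Y$ by
$$Y^p=R^p\oplus R^{n-1-p},\qquad d(r,\rho)=(dr-\psi\rho,d^*\rho)\ .$$
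The flip $J$ of $Y$ satisfies $Jd=d^*J$. Define
$$\iota:Y\to\ra E,\qquad(r,\rho)\mapsto\bigl((0,\rho),(Sg^*\rho,r)\bigr)\ .$$
Using $S^2=1$ we find
$$d\iota(r,\rho)=\bigl((0,d^*\rho),(Sg^*d^*\rho,dr-\psi\rho)\bigr)\ ,$$
so $\iota$ is a chain map. It is injective, and its cokernel is the contractible complex $\ra\Pi$. Hence $\iota$ is a homotopy equivalence. Furthermore $\iota^*J\iota=J$. These statements hold for any chain map from a strict complex to $R$, and $Y$ depends only on $R$ and $\psi$.

Let $\beta=1\oplus-1$ on $R_1\oplus R_2$. By hypothesis $\psi$ anticommutes with $\beta$. So $\beta_Y(r,\rho)=(\beta r,-\beta\rho)$ commutes with $d$ and anticommutes with $J$. Since $E$ has a gap, $Y$ decomposes as in \eqref{dec}. For odd $n$ we take the positive eigenspace of $\beta_Y$ on $H^m(Y)$ as Lagrangian. The resulting subcomplex $\lambda:\Lambda\subset Y$ is invariant under $\beta_Y$, and $\iota\lambda$ is admissible. By Lemma \ref{attach}, $E_{\iota\lambda}$ is a completion of $E$ with Lagrangian \eqref{prodlag}.

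To compute its signature class, consider
$$\Pi'=\Pi\oplus\Pi,\qquad S'=\begin{pmatrix}0&S\\S&0\end{pmatrix},\qquad g'=g_1\oplus g_2:\Pi'\to R\ .$$
The complex $\Pi'$ is strict and split, and $g'S'g'^*=\psi$. Therefore the chain maps
$$g_\theta=(\cos\theta\;g,\ \sin\theta\;g'):\Pi\oplus\Pi'\to R,\qquad0\le\theta\le\pi/2,$$
all give the same operator $\psi$, hence the same $Y$ and $\lambda$. Let $\iota_\theta$ be the map $\iota$ for $g_\theta$, and $\iota'$ the one for $g'$. By Lemma \ref{attach} the complexes $\fib(g_\theta)_{\iota_\theta\lambda}$ form a continuous family of Poincar\'e complexes. Comparing the endpoints gives
$$\sigma(E_{\iota\lambda})+\sigma(\Pi')=\sigma(\Pi)+\sigma\bigl(\fib(g')_{\iota'\lambda}\bigr)\ .$$
Here $\sigma(\Pi')=0$ by Lemma \ref{inv}. The complex $\fib(g')=\fib(g_1)\oplus\fib(g_2)$ is split by $1\oplus-1$, and $\iota'\beta_Y=\beta_\ra\iota'$. So the last term vanishes by Lemma \ref{attach}.
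\end{proof}

Now let $n=\dim M$, $n'=\dim N$, and $m'=\lfloor n'/2\rfloor$. Let $C,C'$ be Whitney models of $M,N$. We round the corner of $M\times N$ outside the supports of the products of Whitney forms. By \eqref{tens} and the de Rham theorem for the product cell structure, $C\ten C'$ is a model of $M\times N$.

As in \cite[\S 7]{wa} we allow a change of coefficients. Let $\varphi:\A\ten\B\to\Ca$ be a unital $C^*$-homomorphism and put $\F_\varphi=(\F_M\boxtimes\F_N)\ten_\varphi\Ca$. Then $(C\ten C')\ten_\varphi\Ca$ is a model of $(M\times N,\F_\varphi)$.

\begin{theorem}\label{prodphi}
Let Assumption \ref{ass} hold for $(M,\F_M)$, $(N,\F_N)$ and $(M\times N,\F_\varphi)$, and let $L,L'$ be Lagrangians. Assume one of the following:
\begin{enumerate}
\item[(a)] $\cH_{\ra M}=0$ and $\cH_{\ra N}=0$;
\item[(b)] $n$ and $n'$ are odd, and $\cH_{\ra M}=0$ or $\cH_{\ra N}=0$;
\item[(c)] $M$ or $N$ is closed.
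\end{enumerate}
Then
$$2^{\bar n\bar n'}\varphi_*\bigl(\sigma^L(M,\F_M)\ten\sigma^{L'}(N,\F_N)\bigr)=\sigma^{L_\ten}(M\times N,\F_\varphi)\ .$$
For odd $n+n'$ the Lagrangian $L_\ten$ is induced by \eqref{prodlag} for the maps \eqref{gi} below.
\end{theorem}

\begin{proof}
Let $f:C\to\E$ be the completion of Proposition \ref{an}. Choose a homotopy equivalence $\pi$ from $\cone(f)$ to its truncation $\Lambda$ in degrees $\le a$. Here $a=m-1$ if $\cH_{\ra M}=0$ and $a=m$ otherwise. If $M$ is closed, take $\Lambda=0$. Define $g:\E\to\Lambda$ by $g(y)=\pi(y,0)$. Then $x\mapsto(fx,\pi(0,x))$ is an equivalence $C\to\fib(g)$. Since $2a<n$, we have $g\tau g^*=0$. Define $g':\E'\to\Lambda'$ and $a'$ for $N$ in the same way.

From now on all tensor products are tacitly followed by $\ten_\varphi\Ca$. Put $\Pi=\E\ten\E'$ and
\begin{equation}\label{gi}
g_1=g\ten1:\Pi\to\Lambda\ten\E',\qquad g_2=1\ten g':\Pi\to\E\ten\Lambda'\ .
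\end{equation}
Then $\Pi$ is strict and $g_iSg_i^*=0$.

The model $C\ten C'$ is equivalent to $E=\fib(g)\ten\fib(g')$, so $E$ has a gap. The summand $N_0=\Lambda\ten\Lambda'$ of $E$, with degrees raised by two, represents the corner. It is a subcomplex on which $S$ vanishes. The quotient $\tilde E=E/N_0$ is isomorphic to $\fib(g_1,g_2)$, by the identity on $\Pi$ and $\Lambda\ten\E'$ and by $\Gamma\ten1$ on $\E\ten\Lambda'$.

Put $k=\lfloor(n+n')/2\rfloor$. We claim that $N_0$ vanishes in degrees greater than $k$. In case (a) we have $a+a'+2=m+m'\le k$. In case (b) we have $a+a'+2\le m+m'+1=k$. In case (c) we have $N_0=0$.

This has two consequences. First, the differential $(\ra E)^{k-1}\to(\ra E)^k$ involves only $S$ and the maps $d:E^p\to E^{p+1}$ with $p\ge k$, and all of these vanish on $N_0$. So it is the direct sum of the corresponding differential for $\tilde E$ and a zero map. Hence $\tilde E$ has a gap. Second, the cone of the morphism $E\to\tilde E$ has no cohomology in degrees $\ge k$. Hence every completion of $\tilde E$ gives one of $C\ten C'$ by composition.

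By Proposition \ref{key} we obtain a completion of $C\ten C'$ with signature class $\sigma(\Pi)$. Let $L_\ten$ be its Lagrangian (Lemma \ref{lagr}). Propositions \ref{unique} and \ref{an} give $\sigma^{L_\ten}(M\times N,\F_\varphi)=\sigma(\Pi)$. By Lemma \ref{strict} this is $2^{\bar n\bar n'}\varphi_*(\sigma(\E)\ten\sigma(\E'))$.
\end{proof}

For $\varphi=\mathrm{id}$ this proves parts (1) and (3) of Theorem \ref{main}. It also proves part (2) if the odd-dimensional factor has $\cH=0$ or the other factor is closed.

\section{Product formula for twisted signature classes -- the remaining cases}\label{remain}

In the cases that are left one factor is odd-dimensional with $\cH\neq0$. The arguments below are symmetric in the two factors, so we let this factor be $N$. We keep the hypotheses of Theorem \ref{main}.

\begin{lem}\label{rigid}
Let $n'$ be odd and $\cH_{\ra N}\neq0$. Then $d:C^m\to C^{m+1}$ has closed range, where $C$ is the Whitney model of $M$.
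\end{lem}

\begin{proof}
Let $K,K'$ be the triangulations of $M,N$. Write $C^*(K)=C\oplus C^*(\dot K)$, and let $\delta:C^*(\dot K)\to C$ be the off-diagonal part of the differential. Then $d\delta=-\delta d$. Let $r:C^*(K')\to C^*(\dot K')$ be the restriction. The cellular cochain complex of $\ra(K\times K')$ is
$$G=\bigl(C\ten C^*(\dot K')\bigr)\oplus\bigl(C^*(\dot K)\ten C^*(K')\bigr),\qquad d(b,a)=\bigl(db+(\delta\ten r)a,\ da\bigr)\ .$$
By \eqref{closed} and the sentence following it, applied to $M\times N$, the map $d:G^{m+m'}\to G^{m+m'+1}$ has closed range for either parity of $n$.

Represent $\A$ and $\B$ faithfully on Hilbert spaces and pass to the induced complexes of Hilbert spaces. An operator $d$ has closed range if and only if $0$ is not an accumulation point of the spectrum of $dd^*$. So nothing is lost by this. Let $q(z)=\langle z^*\cup z,[\dot K']\rangle$ for $z\in C^{m'}(\dot K')$. As $\cH_{\ra N}\ne0$, there is a cocycle $v$ with $q(v)\neq0$.

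Suppose that the assertion is false. Then for every $\ve>0$ there is a unit vector $y\in dC^m$ with $\|d^*y\|\le\ve$. Since $y\ten v\in dG^{m+m'}$, we can write
$$y\ten v=db+(\delta\ten r)a,\qquad da=0\ ,$$
with $a,b$ bounded independently of $\ve$. Denote contraction with a vector $z$ in the first tensor factor by $\langle z,\cdot\,\rangle$, and put $u=\langle\delta^*y,a\rangle\in C^{m'}(K')$. Contracting the two equations with $y$ and $\delta^*y$ respectively gives
$$v=\langle d^*y,b\rangle\pm d\langle y,b\rangle+ru,\qquad du=\pm\langle\delta^*d^*y,a\rangle\ .$$
By the first equation $ru$ differs by $O(\ve)$ from a bounded cocycle cohomologous to $v$. So $q(ru)=q(v)+O(\ve)$. By the second equation $du=O(\ve)$. As $u$ is bounded, Stokes' formula gives $q(ru)=O(\ve)$. For small $\ve$ this is a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
By Lemma \ref{rigid} we may remove the contractible summand $(\Ker d)^\perp\to dC^m$ from $C$. We obtain a model, again denoted by $C$, whose differential $C^m\to C^{m+1}$ is zero. The involution $\beta$ that is $1$ in degrees $\le m$ and $-1$ in degrees $>m$ then commutes with $d$. It anticommutes with $S$, except possibly on $C^m$ for even $n$.

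\emph{Part (4).} Let $n$ be odd. Then $\beta$ splits $C$, and $\beta\ten1$ splits $C\ten C'$. By Propositions \ref{unique} and \ref{an},
$$\sigma(M\times N,\F_M\boxtimes\F_N)=0\quad\text{and}\quad\sigma^{L_\beta}(M,\F_M)=0\ .$$
On $(\ra C)^m=C^{m+1}\oplus C^{m+1}$ we have $\beta_\ra(\xi,x)=(\xi,-x)$. So $L_\beta$ is the image of $H^m(C^\vee)=H^m(M,\F_M)$, that is $L_\beta=L_M$. For the assertion on $N$ interchange the factors.

\emph{Part (2).} Let $n$ be even. The differential $(\ra C)^{m-1}\to(\ra C)^m$ is now $(\xi,x)\mapsto(Sx,0)$. Since $C$ has a gap, $I=SC^m$ is closed. From $Sd=-d^*S$ we get $dC^{m-1}\subset\Ker S$. Hence $C=I\oplus C_0$ as hermitian complexes, where $I$ is Poincar\'e and $C_0$ is split by $\beta$. Therefore $\sigma(M,\F_M)=\sigma(I)$. After changing the inner product we may assume that $I$ is strict.

Now $C\ten C'=(I\ten C')\oplus(C_0\ten C')$, and both summands have a gap. The first has the completion $I\ten\E'$, with Lagrangian $I\ten L'$. The second is split by $\beta\ten1$. Define
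$$L_\ten=(I\ten L')\oplus L_{\beta\ten1}\ .$$
By Propositions \ref{unique} and \ref{an} and Lemma \ref{strict},
$$\sigma^{L_\ten}(M\times N,\F_M\boxtimes\F_N)=\sigma(I\ten\E')=\sigma(M,\F_M)\ten\sigma^{L'}(N,\F_N)\ .\qedhere$$
\end{proof}

Lemma \ref{rigid} uses that the two coefficient algebras can be represented independently. We do not claim these remaining cases for a general homomorphism $\varphi$.

\section{Product formula for higher signatures}

Let $\tilde M\to M$ and $\tilde N\to N$ be Galois coverings with groups $\pi_M,\pi_N$, and let $\mathcal P_M,\mathcal P_N$ be the associated Mishchenko bundles over the reduced group $C^*$-algebras. We have $C_r^*\pi_M\ten C_r^*\pi_N=C_r^*(\pi_M\times\pi_N)$, and $\mathcal P_M\boxtimes\mathcal P_N$ is the Mishchenko bundle of the product covering. In this setting Assumption \ref{ass} is equivalent to the hypothesis of \cite{llk}, namely that the $m$-th Novikov-Shubin invariant of $\ra\tilde M$ is $\infty^+$ \cite[Lemma 3.1]{llk}.

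\begin{cor}
Theorem \ref{main} holds for the analytic higher signature classes and for the images in $K$-theory of the symmetric signatures of \cite{llk}. In particular, if $M$ and $N$ are even-dimensional and the three classes are defined, then
$$\sigma_{top}(M,\mathcal P_M)\ten\sigma_{top}(N,\mathcal P_N)=\sigma_{top}(M\times N,\mathcal P_M\boxtimes\mathcal P_N)$$
in $K_0(C_r^*(\pi_M\times\pi_N))$.
\end{cor}

\begin{proof}
Combine Theorems \ref{main} and \ref{comp}.
\end{proof}

For general flat bundles all hypotheses hold, for example, if the Laplacians of $(\ra M,\F_M)$ and $(\ra N,\F_N)$ are invertible. Then $\ra M\times N$, $M\times\ra N$ and their intersection are acyclic, and hence so is $\ra(M\times N)$.

\section{Further remarks}

\subsection{The case of a closed factor}

Let $N$ be closed and $n+n'$ odd. Then $R_2=0$ in \eqref{prodlag}, and $L_\ten$ is the image of the cohomology of $\cone(f)\ten\E'$. By the proof of Proposition \ref{an} this is the positive eigenspace of $\alpha\ten1$ on $\cH_{\ra M\times N}$.

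In \cite[\S 6]{wa} the involution $\alpha\tau_{\ra M}\ten\Gamma\tau_N$ is used for even $n$, and $\alpha\ten\Gamma$ for odd $n$. The former anticommutes with $\alpha\ten1$, so a rotation joins the two. The latter commutes with $\alpha\ten1$. On the summand where the two are opposite they are joined by a rotation through $i(\alpha\ten1)\tau_{\ra M\times N}$. In both cases the Lagrangians are homotopic and give the same class. Thus Theorem \ref{prodphi}(c) recovers the signature formulas of \cite[\S 5--\S 7]{wa}.

\subsection{The exceptional case}\label{example}

Let $M=N=[0,1]$ with trivial bundles over $\A=\B=C(S^1)$. Then $\cH_{\ra M}=\A^2$, and Assumption \ref{ass} holds for $M$, $N$ and $M\times N$. Let $L=L'$ be the graph of the standard unitary $u\in C(S^1)$.

The complex $P_K$ is $u-1:\A\to\A$, with $S=\pm(1+u)/2$ in degree zero. In that degree $D+tS$ takes the values $2u$ and $-2$ at the endpoints of $[-2,2]$. Hence $\sigma^L(M,\F_M)=\pm[u]$ by Theorem \ref{comp}. The class $2[u]\ten[u]$ is twice a Bott generator in $K_0(C(S^1\times S^1))$, whereas the signature class of $M\times N$ vanishes. So the condition on $\cH_{\ra M}$ and $\cH_{\ra N}$ in Theorem \ref{main}(3) cannot be dropped.

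\begin{thebibliography}{WXY}

\bibitem[HR]{hr} N. Higson, J. Roe, \emph{Mapping surgery to analysis I, II}, $K$-Theory 33 (2005), 277--299, 301--324.

\bibitem[HL]{hl} B. Hou, H. Liu, \emph{On the relative $L$-theory and the relative signature of PL manifolds with boundary}, arXiv:1908.07451.

\bibitem[La]{la} E. C. Lance, \emph{Hilbert $C^*$-modules}, Cambridge University Press, 1995.

\bibitem[LLP]{llp} E. Leichtnam, J. Lott, P. Piazza, \emph{On the homotopy invariance of higher signatures for manifolds with boundary}, J. Differential Geom. 54 (2000), 561--633.

\bibitem[LLK]{llk} E. Leichtnam, W. L\"uck, M. Kreck, \emph{On the cut-and-paste property of higher signatures of a closed oriented manifold}, Topology 41 (2002), 725--744.

\bibitem[LP1]{lp1} E. Leichtnam, P. Piazza, \emph{A higher Atiyah-Patodi-Singer index theorem for the signature operator on Galois coverings}, Ann. Global Anal. Geom. 18 (2000), 171--189.

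\bibitem[LP2]{lp2} E. Leichtnam, P. Piazza, \emph{Dirac index classes and the noncommutative spectral flow}, J. Funct. Anal. 200 (2003), 348--400.

\bibitem[LP3]{lp3} E. Leichtnam, P. Piazza, \emph{Elliptic operators and higher signatures}, Ann. Inst. Fourier 54 (2004), 1197--1277.

\bibitem[LW]{lw} H. Liu, J. Wang, \emph{On localized signature and higher rho invariant of fibered manifolds}, J. Noncommut. Geom. 15 (2021), 919--949.

\bibitem[Lo]{lo} J. Lott, \emph{Higher eta-invariants}, $K$-Theory 6 (1992), 191--233.

\bibitem[LS]{ls} W. L\"uck, T. Schick, \emph{Various $L^2$-signatures and a topological $L^2$-signature theorem}, in: High-dimensional manifold topology, World Scientific, 2003, 362--399.

\bibitem[Me]{me} R. B. Melrose, \emph{The Atiyah-Patodi-Singer index theorem}, A K Peters, 1993.

\bibitem[Ra]{ran} A. Ranicki, \emph{The algebraic theory of surgery I}, Proc. London Math. Soc. 40 (1980), 87--192.

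\bibitem[Wa]{wa} C. Wahl, \emph{Product formula for Atiyah-Patodi-Singer index classes and higher signatures}, J. $K$-Theory 6 (2010), 285--337; arXiv:0811.0091.

\bibitem[We]{we} S. Weinberger, \emph{Higher $\rho$-invariants}, Contemp. Math. 231 (1999), 315--320.

\bibitem[WXY]{wxy} S. Weinberger, Z. Xie, G. Yu, \emph{Additivity of higher rho invariants and nonrigidity of topological manifolds}, Comm. Pure Appl. Math. 74 (2021), 3--113.

\bibitem[Wh]{wh} H. Whitney, \emph{Geometric integration theory}, Princeton University Press, 1957.

\bibitem[Ze]{ze} R. Zeidler, \emph{Positive scalar curvature and product formulas for secondary index invariants}, J. Topol. 9 (2016), 687--724.

\end{thebibliography}

\end{document}
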